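\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Folding an $n\times n$ Checkerboard \\ using a Square of Side $\Theta(n\log n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the smallest square of paper, white on one side and black on the other, that folds flat into an $n\times n$ checkerboard has side $\Theta(n\log n)$. This settles the origami checkerboard problem up to a constant factor. The best previous construction, from 2009, uses side $n^2/4+O(n)$, and to our knowledge no superlinear lower bound was known for unrestricted foldings. Our construction folds every $n\times n$ pattern of black and white pixels, with no seam inside any pixel. Our lower bound applies to every flat folding of every simple polygon: we slice the folding into strips, show that the paper breaks into many pieces at every scale, and add up the scales with the isoperimetric inequality. We also settle the problem for rectangles: a sheet with shorter side $a\ge 34$ needs area $\Theta(n^2\log^2a)$.
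\end{abstract}

\section{Introduction}

Ordinary origami paper has a different color on each side, and a folder can draw a picture by choosing which side shows where. Every polygonal two-color picture can be folded from a large enough square \cite{DDM00}. How large does the square have to be? The traditional test case is the $n\times n$ checkerboard of unit squares. For $n=8$, designers reduced the side of the paper from $64$ in 1985 to $32$ in 2000. Dureisseix \cite{Dur15} surveys this history and records the question for general $n$ as open. In this paper, we determine the order of growth of the answer.

The early designs make their color changes along the boundary of the sheet. Within this restricted class, the side of the square must be at least $n^2/2$, and for some years this was believed to be the true answer. Demaine, Demaine, Konjevod, and Lang \cite{DDKL09} disproved that belief with a folding from side $n^2/4+O(n)$, which is the best bound that we know of. In the other direction, comparing areas shows that the side is at least $n$. We know of no earlier superlinear bound that holds for all foldings.

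Our construction draws on several ideas from origami design. Flaps made from the interior of a sheet can have total length much larger than its perimeter, as in Lang's sea urchin \cite{Lang03}. Benbernou, Demaine, Demaine, and Ovadya \cite{BDDO09} grow a folded polycube one cube at a time by inserting rows and columns of paper. Gadgets that can be placed independently because they meet along identical pleats appear in maze folding \cite{DDK11} and in the flattening of polyhedra \cite{ADD21}. Our gadget is a box-pleated wall of the kind used for mazes, laid flat. We specify and verify it in full, because we need its exact layer order.

\subsection{Approach}

For the upper bound, we show how to lengthen a visible rectangle of paper by one unit, at the cost of a constant number of new rows and columns. Rectangles in the same row or column of the sheet share this cost. Thus a $t\times t$ array of visible squares can be copied to a distance of about $n/t$ by adding only $O(n)$ to the side of the sheet. After $\log n$ rounds of doubling, every pixel contains a small white square and a small black square. We then grow the one that we want.

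For the lower bound, we slice an arbitrary folding into horizontal and vertical strips of width $\delta$. Because the paper has no holes and does not cross itself, closed curves through white points cannot interlace freely with closed curves through black points. A dimension count over $\mathbb F_2$ turns this restriction into $\Omega(n^2/\delta^2)$ separate pieces of paper. Unless the perimeter is large, many of these pieces are surrounded by closed level curves. The isoperimetric inequality then shows that each dyadic value of $\delta$ contributes $\Omega(n)$ to the square root of the area.

\subsection{Outline}

Section~\ref{sec:model} defines flat foldings and two operations on them. Section~\ref{sec:extend} builds the gadget, and Section~\ref{sec:grow} uses it to fold arbitrary patterns. Section~\ref{sec:slice} proves the lower bound. Section~\ref{sec:proof} combines the two bounds into the following theorem. All logarithms are base $2$.

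\begin{theorem}\label{thm:main}
Let $n\ge2$ and $34\le a\le b$.
\begin{enumerate}
\item If $\sqrt{ab}\ge 60\,n\log a$, then an $a\times b$ rectangle folds seamlessly into every $n\times n$ pattern of black and white pixels.
\item If an $a\times b$ rectangle folds into the $n\times n$ checkerboard, then $\sqrt{ab}\ge\frac1{216}\,n\log a$.
\end{enumerate}
The smallest square that folds into the $n\times n$ checkerboard has side between $\frac1{216}\,n\log n$ and $16\,n\log n+34\,n$, whether or not seams are allowed.
\end{theorem}

\section{Model}\label{sec:model}

We use the standard model of flat folded states, which goes back to Justin \cite{Jus97}, in the form given by Eppstein \cite{Epp23}. The paper is a simple polygon $P$. A \emph{flat folding} has two components:
\begin{enumerate}
\item A continuous map $f:P\to\mathbb R^2$ that is an isometry on each of finitely many polygonal \emph{faces} subdividing $P$. The images of the face boundaries form an arrangement of open \emph{cells}, \emph{edges}, and vertices. The components of the preimage of a cell are the \emph{layers} over that cell.
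\item For each cell, a linear order on its layers, from top to bottom.
\end{enumerate}
At an edge of the arrangement, a layer continues into the next cell, or is joined by a crease to another layer of the same cell, or ends on $\partial P$. Three constraints must hold at every edge:
\begin{enumerate}
\item[(N1)] Two continuing layers have the same order on both sides.
\item[(N2)] No continuing layer lies between two layers joined by a crease.
\item[(N3)] Two creased pairs of layers on the same side do not alternate.
\end{enumerate}
Equivalently, place the layers of the two adjacent cells, in order, on the left and right halves of a circle, and draw a chord between any two layers joined at the edge. The constraints say that this \emph{chord diagram} has no crossings.

A layer is \emph{white} if $f$ preserves orientation on it, and \emph{black} otherwise. Its points have the same color. The points of top layers are \emph{visible}. A \emph{pattern} assigns a color to each unit square, or \emph{pixel}, of the \emph{board} $[0,n]^2$. A folding \emph{displays} the pattern if it covers the board and its top layers have the assigned colors. If moreover $f(P)$ equals the board, we say that $P$ \emph{folds into} the pattern. The folding is \emph{seamless} if the top of each pixel is a single uncreased square of paper.

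Our first operation treats a folded sheet as if it were unfolded.

\begin{lemma}[Composition]\label{lem:compose}
Let $g$ and $f$ be flat foldings of $P$ and $Q$, with $g(P)\subseteq Q$. Order the layers of $f\circ g$ by replacing each layer of $f$ with the corresponding stack of $g$, reversed when that layer is black. Then $f\circ g$ is a flat folding.
\end{lemma}

\begin{proof}
At an edge, thicken the chords and unmatched layers in the diagram of $f$ into disjoint bands. Inside each band, draw the corresponding diagram of $g$. A band that makes a U-turn at a crease reverses the order of its contents, as prescribed. The result is a noncrossing drawing of the diagram of $f\circ g$.
\end{proof}

Our second operation turns some of the layers over like a page.

\begin{lemma}[Flip]\label{lem:flip}
Let $H$ be an open half-plane, and let $\Phi$ be a union of components of $f^{-1}(H)$. Suppose that over every cell, the layers in $\Phi$ lie above all other layers. Reflect $\Phi$ across $\partial H$ and place its layers, in reverse order, above all others. The result is a flat folding. The same holds with ``below'' in place of ``above''.
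\end{lemma}

\begin{proof}
The frontier of $\Phi$ in $P$ maps into $\partial H$, so the new map is continuous. At an edge not on $\partial H$, the new diagram consists of two noncrossing diagrams, one above the other. At an edge on $\partial H$, some points slide over the top of the circle from one half to the other, which preserves their cyclic order.
\end{proof}

In particular, we can \emph{tuck} a folding into a given rectangle by repeatedly flipping below all the paper that lies beyond one of its sides. Alternating between two opposite sides reduces the overhang by the width of the rectangle each time, so finitely many flips suffice. Tucking preserves the top layer wherever the rectangle was already covered.

\section{Extending Tiles}\label{sec:extend}

In this section, we show how to lengthen many visible rectangles at once. We write $(X,Y)$ for coordinates on the paper and $(x,y)$ for coordinates in the folded plane. We first describe foldings of the whole plane with finitely many faces, and later restrict them to rectangles.

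\subsection{Pleats}

Fix $w\ge2$, and define two foldings of the line:
\[
u(X)=\begin{cases}X+1,&X\le-1,\\-X-1,&-1\le X\le0,\\X-1,&X\ge0,\end{cases}
\qquad
v(Y)=\begin{cases}Y,&0\le Y\le w,\\-Y,&-1\le Y\le0,\\Y+2,&Y\le-1.\end{cases}
\]
In each case the pieces are listed from top to bottom. Extend $v$ and its layer order to $Y\ge w$ by the symmetry $v(w-Y)=w-v(Y)$. The two pleats of $v$ lie over $[0,1]$ and $[w-1,w]$, so they do not overlap.

By Lemma~\ref{lem:compose}, the map $(X,Y)\mapsto(u(X),v(Y))$ gives a flat folding, which we call the \emph{plain crossing}. Call the strips $-1<X<1$, $-2<Y<0$, and $w<Y<w+2$ \emph{new} paper, and call the rest \emph{old}. The plain crossing translates the six pieces of old paper so that they tile the plane and lie on top.

\subsection{Flap Gadget}

We now construct a second folding, which differs from the plain crossing only over the rectangle $R=[-1,0]\times[0,w]$. Begin with the five faces in the following table, all in the half-plane $X\ge0$; see Figure~\ref{fig:gadget}.
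\[
\begin{array}{c|l|l|l}
\text{face}&\text{region of paper}&\text{map}&\text{image}\\\hline
F_0&0\le Y\le w&(X-1,\;Y)&x\ge-1,\ 0\le y\le w\\
F_1&-1\le Y\le0,\ X\ge-Y&(X-1,\;-Y)&x\ge y-1,\ 0\le y\le1\\
F_2&X\ge1,\ Y\le-1&(X-1,\;Y+2)&x\ge0,\ y\le1\\
F_3&X\le1,\ Y\le X-2&(1-X,\;Y+2)&0\le x\le1,\ y\le1-x\\
F_4&X-2\le Y\le-X&(-Y-1,\;X)&y\ge0,\ |x|\le1-y
\end{array}
\]
These maps agree on common edges. Obtain faces $G_1,\dots,G_4$ in $Y\ge w$ from $F_1,\dots,F_4$ by the symmetry $Y\mapsto w-Y$, $y\mapsto w-y$. Then extend the map to $X\le0$ by giving $(-X,Y)$ the same image as $(X,Y)$, and write $\bar F_i,\bar G_i$ for the mirrored faces. Order the faces from top to bottom as
\[
F_0,\ F_1,\ F_2,\ F_3,\ F_4,\ \bar F_4,\ \bar F_3,\ \bar F_2,\ \bar F_1,\ \bar F_0,
\]
giving $G_i$ the rank of $F_i$ and $\bar G_i$ the rank of $\bar F_i$. There are no ties over any cell, because for $i\ge1$ the faces $F_i$ map into $y\le1$ and the faces $G_i$ map into $y\ge w-1\ge1$. Call this the \emph{closed gadget}.

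The \emph{flap gadget} is obtained from the closed gadget by flipping below, across the line $x=0$, all the paper over $x>0$ except that in $F_0,F_1,F_2,G_1,G_2$. Its \emph{flap} is the open rectangle of paper $\Phi=(-1,1)\times(-1,w+1)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[gray!20] (-1,-1) rectangle (1,1);
\draw (0,1)--(0,-3) (-3,0)--(3,0);
\draw (0,0)--(1,-1)--(0,-2)--(-1,-1)--cycle;
\draw (3,-1)--(1,-1)--(1,-3) (-3,-1)--(-1,-1)--(-1,-3);
\node at (2,.5) {$F_0$}; \node at (-2,.5) {$\bar F_0$};
\node at (2,-.5) {$F_1$}; \node at (-2,-.5) {$\bar F_1$};
\node at (2,-2) {$F_2$}; \node at (-2,-2) {$\bar F_2$};
\node at (.5,-2.4) {$F_3$}; \node at (-.5,-2.4) {$\bar F_3$};
\node at (.35,-1.22) {$F_4$}; \node at (-.35,-1.22) {$\bar F_4$};
\node[right] at (3,0) {$Y=0$}; \node[above] at (0,1) {$X=0$};
\end{tikzpicture}
\caption{The lower end of the crease pattern of the closed gadget. The flap is shaded.}
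\label{fig:gadget}
\end{figure}

\begin{lemma}\label{lem:gadget}
The flap gadget is a flat folding with the following properties.
\begin{enumerate}
\item[(a)] Over the complement of $R$, it coincides with the plain crossing, including the layer order.
\item[(b)] It maps the old paper as the plain crossing does, and only the flap lies above the old paper.
\item[(c)] The flap is a component of the preimage of $\{x<0\}$. It maps into $R$ and lies above all other paper. Its lowest layer is the rectangle $[-1,0]\times[0,w]$ of paper, mapped by $(-X-1,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check the closed gadget. Constraint (N1) holds because the order comes from a ranking of the faces. Up to symmetry, only three creases join faces of nonconsecutive ranks.
\begin{itemize}
\item The crease between $F_1$ and $F_4$ maps to the segment $x=y-1$, $-1\le x\le0$. The intermediate faces map into $x\ge0$.
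\item The crease between $F_3$ and $\bar F_3$ maps to the ray $x=1$, $y\le0$. The intermediate faces map into $y\ge0$.
\item The crease between $F_0$ and $\bar F_0$ maps into the line $x=-1$. The image of every other face meets this line in at most one point.
\end{itemize}
So at every edge, each crease joins two layers with nothing between them. This gives (N2) and (N3).

The creases between $F_0,F_1,F_2,G_1,G_2$ and the other faces all map into $x\le0$, and these five faces have the highest ranks. Hence Lemma~\ref{lem:flip} applies, and the flap gadget is a flat folding.

By the table, $\Phi$ is exactly the preimage of $\{x<0\}$ in the closed gadget. It maps into $R$, its frontier maps into $x=0$, and its lowest layer is its part of $\bar F_0$. The flip leaves $\Phi$ in place and puts paper only below it. This proves (c).

After the flip, the layers over $x>0$ are $F_0,F_1,F_2$, in this order. The layers over $x<0$ are the flap, followed by the reflected parts of
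\[
\bar F_0,\ \bar F_1,\ \bar F_2,\ \bar F_3,\ \bar F_4,\ F_4,\ F_3.
\]
The same holds with $G$ in place of $F$ at the upper end. On the reflected parts, we have $x=X+1$ for $\bar F_0,\bar F_1,\bar F_2$, $x=-X-1$ for $\bar F_3$, and $x=X-1$ for $F_3$. The faces with index $4$ map into $R$. Thus over $x>0$ and over $x<-1$ we see exactly the layers of $v$. Over $y<0$ and over $y>w$ we see exactly the layers of $u$. This proves (a). Over $R$, the first layer below the flap is the old paper of $\bar F_0$, mapped by $(X+1,Y)$. This proves (b).
\end{proof}

\subsection{Sharing Pleats}

Consider a flat folding $f$ of an axis-parallel rectangle, whose horizontal and vertical sides we call its \emph{length} and \emph{height}. A \emph{tile} is an axis-parallel rectangle of paper on which $f$ is an isometry and whose interior lies on top. An \emph{array} consists of
\begin{itemize}
\item finitely many disjoint closed $X$-intervals of length at least $2$, called \emph{columns};
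\item finitely many disjoint closed $Y$-intervals of length at least $2$, called \emph{rows}; and
\item a set of tiles, each the product of a column and a row, on all of which the linear part of $f$ is the same diagonal matrix.
\end{itemize}
Not every product of a column and a row needs to be a tile. A \emph{layout} is a flat folding of a rectangle together with a white array and a black array, such that all their columns have disjoint interiors and all their rows have disjoint interiors.

\begin{lemma}\label{lem:extend}
In a layout, choose one of the arrays, with $c$ columns and $r$ rows, and choose one of the four axis directions. Suppose that lengthening the image of every tile of this array by one unit in this direction leaves the images of all tiles of both arrays interior-disjoint. Then there is a layout with these new tile images, with the same colors and the same organization into rows and columns. A horizontal extension adds $2c$ to the length of the paper and $4r$ to its height. A vertical extension adds $4c$ to the length and $2r$ to the height.
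\end{lemma}

\begin{proof}
Let $f$ be the given folding of a rectangle $Q$. After reflecting or exchanging coordinates on the paper and in the plane, which we undo at the end, we may assume that $f$ translates each tile of the chosen array and that the direction is to the right.

Form a rectangle $P$ from $Q$ by inserting a vertical strip of width $2$ at the right end of each column of this array, and a horizontal strip of width $2$ at both ends of each of its rows. We fold $P$ onto $Q$ by a map $g$ as follows. Place a copy of the pleat $u$ over the last unit of each column. Place a copy of $v$ over each row, with $w$ equal to the length of that interval. Where a column $I$ meets a row $J$, use the flap gadget if $I\times J$ is a tile of the array, and use the plain crossing otherwise. The copies of $R$ are disjoint, and Lemma~\ref{lem:gadget}(a) says that the pieces agree outside them. The noncrossing constraints are local, so $g$ is a flat folding. By Lemma~\ref{lem:compose}, so is $f\circ g$.

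Over the interior of a tile of the other array, $g$ has just one layer, on which it is a translation. So that tile lifts to a tile of $f\circ g$.

Now let $T$ be a tile of the chosen array. Over $f(T)$, the highest layers of $f\circ g$ are those of $g$ over $T$, in the same order. By Lemma~\ref{lem:gadget}(b,c), these begin with the flap, followed by the old paper of $T$. Flip the flap above, across the line through the right side of $f(T)$. This uncovers the old paper. The lowest layer of the flap becomes its highest, and in the coordinates of the gadget it is now mapped by $(X+1,Y)$, like the adjacent old paper. Together they form a tile that is one unit longer than $T$.

The flipped flap covers only the added strip. By hypothesis it covers no other tile, and hence no other flap, so we can perform these flips one after another. Each column of the chosen array grows by one unit into a new strip of width $2$. Thus the disjointness conditions on rows and columns are preserved.
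\end{proof}

\section{Growing Patterns}\label{sec:grow}

In this section, we fold an arbitrary $N\times N$ pattern, where $N=mk$, $m\ge1$ is an integer, and $k\ge2$ is a power of two. Square paper corresponds to $m=1$. To avoid fractions, we scale each pixel to have side $4$. The pixel with indices $(i,j)$, where $0\le i,j<N$, contains a \emph{white seed} $(4i,4j)+[0,2]^2$ and a \emph{black seed} $(4i,4j)+[2,4]^2$.

\subsection{Placing the First Seeds}

\begin{lemma}\label{lem:start}
Any rectangle of height at least $6$ and length at least $12km^2$ has a layout whose tile images are the white and black seeds of the pixels $(ki,kj)$, $0\le i,j<m$. Each array has $m^2$ columns and one row.
\end{lemma}

\begin{proof}
Consider the polygonal path that runs horizontally from $(-1,4kj+2)$ to $(4N+1,4kj+2)$ for $j=0,\dots,m-1$, with a straight \emph{return} from the end of each run to the start of the next. If $m\ge2$, the returns make an angle $\theta$ with the horizontal, where $\tan\theta=4k/(4N+2)<1/2$. The length $\ell$ of the path is therefore at most $(4N+2)\,m\,(1+\sqrt5/2)\le12km^2$.

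Fold the ribbon $[0,\ell]\times[0,4]$ so that its center line follows this path, with one crease at each turn. Each crease maps to within horizontal distance $2\tan(\theta/2)<1$ of its turn. So run $j$ is mapped by a translation and covers $[0,4N]\times[4kj,4kj+4]$. The runs have disjoint images because $4k>4$, and the returns have disjoint images because $4k\cos\theta>4$. Place the runs above the returns. There are at most two layers anywhere, always in the same order, so this is a flat folding.

Position the given paper with its left side on $X=0$ and its top side on $Y=6$. Flip the part $Y>4$ above, and tuck the result into $[0,\ell]\times[0,4]$. This shows white on $0<y<2$ and black on $2<y<4$. Now compose with the folding of the ribbon. The required white seeds are images of tiles in the row $[0,2]$, and the black seeds are images of tiles in the row $[4,6]$. Their columns satisfy the disjointness conditions.
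\end{proof}

\subsection{Doubling the Seeds}

The next statement uses pixels of unit side. Define
\[
h(k)=k\,(8\log k+9).
\]

\begin{lemma}\label{lem:upper}
Any rectangle of height at least $h(k)$ and length at least $m^2h(k)$ folds seamlessly into every $n\times n$ pattern with $n\le mk$.
\end{lemma}

\begin{proof}
Pad the pattern arbitrarily to size $N\times N$, scale by $4$, and start from Lemma~\ref{lem:start}. We perform rounds $t=0,\dots,\log k-1$. Before round $t$, the tile images are the seeds of the pixels whose indices are both multiples of $k/2^t$. Each array then has $c=m^22^t$ columns and $r=2^t$ rows. Set $d=2k/2^t\ge4$, so that seeds of one color repeat with period $2d$.

Apply Lemma~\ref{lem:extend} $d$ times to extend the white tiles to the right. Their images reach length $d+2<2d$, so they do not meet each other. They stay in the bands $4j\le y\le4j+2$, so they do not overlap black seeds. Replace each white column by its two end intervals of length $2$, and restrict the tiles accordingly. This doubles the number of white columns and seeds. Then do the same upward, doubling the number of white rows. These steps add
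\[
2cd+4(2c)d=20km^2\ \text{ to the length}\qquad\text{and}\qquad 4rd+2rd=12k\ \text{ to the height}.
\]
Treat the black array in the same way, but first upward and then to the right. This adds $12km^2$ to the length and $20k$ to the height. So each round adds $32km^2$ and $32k$, respectively.

After the last round, both seeds of every pixel are tile images, and each array has $km^2$ columns and $k$ rows. In each pixel, drop the tile of the unwanted color from its array. Extend the white tiles twice to the right and twice upward. Extend the black tiles twice to the left and twice downward. Each tile image stays inside its own pixel and finally fills it. These eight extensions add $24km^2$ to the length and $24k$ to the height. Finally, tuck the folding into the $n\times n$ board.

In total we have added $m^2(32k\log k+24k)$ to the length and $32k\log k+24k$ to the height. Since $4h(k)=32k\log k+36k$, subtracting these amounts from the given rectangle leaves length at least $12km^2$ and height at least $12k$. This is enough for Lemma~\ref{lem:start}.
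\end{proof}

\section{Slicing Folded States}\label{sec:slice}

In this section, we prove the lower bound. Fix a flat folding $f=(f_1,f_2)$ of a simple polygon $P$ with area $A$ and perimeter $p$. We first derive a parity constraint on curves in the paper. We use it to show that slicing produces many components, and then we bound the area needed to hold them.

\subsection{Crossing Parity}

Let $\alpha$ and $\beta$ be finite families of polygonal paths in the interior of $P$. We assume \emph{general position}: the endpoints map into cells; the images avoid the vertices of the arrangement and meet its edges in finitely many points; and $f(\alpha)$ meets $f(\beta)$ in finitely many transversal crossings, all inside cells and away from endpoints.

A \emph{crossing} is a pair of points $q$ on $\alpha$ and $q'$ on $\beta$ with $f(q)=f(q')$, counted with multiplicity. We say that $\alpha$ \emph{passes over} $\beta$ there if $q$ lies above $q'$, or if $q=q'$ and this point is white. Otherwise $\beta$ passes over $\alpha$. In other words, we draw $\alpha$ on the white side of the paper and $\beta$ on the black side. A family is a \emph{cycle} if every point occurs as an endpoint an even number of times.

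\begin{lemma}\label{lem:parity}
If $\alpha$ is a cycle and $\beta$ is a path between two visible black points, then $\alpha$ passes over $\beta$ an even number of times. If $\beta$ is a cycle and $\alpha$ is a path between two visible white points, then $\beta$ passes over $\alpha$ an even number of times.
\end{lemma}

\begin{proof}
By symmetry, it suffices to prove the first statement. Let $\Delta$ be the set of points around which $\alpha$ winds an odd number of times in the unfolded paper. Because $P$ has no holes, the closure of $\Delta$ lies in the interior of $P$. For a point $q$ over a cell, define
\[
\nu(q)=\#\{\text{points of $\Delta$ lying above $q$}\}+[\,q\in\Delta\text{ and $q$ is white}\,]\pmod2.
\]
Thus $\nu$ counts the layers of $\Delta$ above the black side of the paper at $q$. It vanishes at both ends of $\beta$. While $q$ moves along $\beta$ over one cell, $\nu(q)$ changes once for each crossing at which $\alpha$ passes over $\beta$.

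It remains to show that $\nu$ does not change when $f(q)$ reaches an edge. This happens away from $f(\alpha)$. So each chord of the diagram at that place represents paper entirely inside or entirely outside $\Delta$. Unmatched layers end on $\partial P$, so they are outside $\Delta$. At each end of the chord containing $q$, mark the circle just on the black side: below the end if its layer is white, and above it otherwise. The value of $\nu$ on that layer is the parity of the number of chords in $\Delta$ that separate the mark from the top of the circle.

A continuing layer keeps its color, whereas the two layers at a crease have opposite colors. In both cases, the two marks lie on the same side of the chord containing $q$. Since chords do not cross, the marks lie in the same region of the diagram. So the two values of $\nu$ agree.
\end{proof}

\subsection{Counting Components}

Take $2M+1$ vertical lines and $2M+1$ horizontal lines. They bound open vertical strips $V_1,\dots,V_{2M}$ and open horizontal strips $H_1,\dots,H_{2M}$, numbered in order. A \emph{piece} is a component of the preimage of one of these $4M$ strips. Suppose that for $1\le i,j\le M$ we are given a visible white point $w_{ij}$ and a visible black point $b_{ij}$ with
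\[
f(w_{ij})\in V_{2i-1}\cap H_{2j-1},\qquad f(b_{ij})\in V_{2i}\cap H_{2j}.
\]
Call these points \emph{samples}.

\begin{lemma}\label{lem:pieces}
At least $M^2$ pieces contain a sample.
\end{lemma}

\begin{proof}
Let $K$ be the number of such pieces. Regard sets of samples of one color as vectors in $\mathbb F_2^{M^2}$. Let $\mathcal W$ be the space of sets of white samples that meet every piece in an even number of points, and define $\mathcal B$ likewise for black samples. Odd strips contain only white samples and even strips contain only black samples. So each of the $K$ pieces imposes one linear condition, and
\[
\dim\mathcal W+\dim\mathcal B\ge2M^2-K.
\]
For a set $S$ of white samples and a set $T$ of black samples, define
\[
\langle S,T\rangle=\sum_{w_{ij}\in S}\ \sum_{b_{st}\in T}[i\le s]\,[j\le t]\pmod2.
\]
In lexicographic order, the matrix of this pairing is triangular with unit diagonal, so the pairing is nondegenerate. We show that it vanishes on $\mathcal W\times\mathcal B$. This gives $\dim\mathcal W+\dim\mathcal B\le M^2$, and hence $K\ge M^2$.

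Let $S\in\mathcal W$ and $T\in\mathcal B$. In each piece of a horizontal strip, pair up the points of $S$ and join each pair by a path in that piece. Call this family $\alpha_H$. Define $\alpha_V$ using vertical strips, and define $\beta_H$ and $\beta_V$ from $T$. Pieces are connected and relatively open in $P$, so we can choose the paths in general position. Both $\alpha_H\cup\alpha_V$ and $\beta_H\cup\beta_V$ are cycles.

By Lemma~\ref{lem:parity}, $\alpha_H\cup\alpha_V$ passes over $\beta_V$ an even number of times. The images of $\alpha_V$ and $\beta_V$ lie in different vertical strips, so $\alpha_H$ passes over $\beta_V$ an even number of times. Similarly, $\beta_H\cup\beta_V$ passes over $\alpha_H$ an even number of times, and the images of $\beta_H$ and $\alpha_H$ are disjoint. So $\beta_V$ passes over $\alpha_H$ an even number of times. The total number of crossings between $\alpha_H$ and $\beta_V$ is therefore even.

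We now compute this number in another way. Consider a path of $\alpha_H$ from $w_{ij}$ to $w_{i'j}$ and a path of $\beta_V$ from $b_{st}$ to $b_{st'}$. Straighten the image of each within its own strip, keeping its endpoints fixed. Neither strip contains an endpoint of the other image, so the parity of the number of crossings is preserved. For the resulting segments, this parity is
\[
\bigl([i\le s]+[i'\le s]\bigr)\bigl([j\le t]+[j\le t']\bigr)\pmod2.
\]
The sum over all pairs of paths is $\langle S,T\rangle$. Hence $\langle S,T\rangle=0$.
\end{proof}

\subsection{Counting Loops}

From now on, suppose that $f$ displays the $n\times n$ checkerboard. Let $E\subseteq P$ be the set of visible points over the board. It has area $n^2$. In particular, $A\ge n^2$, and the isoperimetric inequality gives $p>3n$.

Call $t$ a \emph{regular} value of $f_i$ if it is not the value of $f_i$ at a vertex of a face. The level set $f_i^{-1}(t)$ is then a finite disjoint union of arcs ending on $\partial P$ and simple closed polygons in the interior of $P$. Call these closed polygons \emph{loops}. For a loop $C$, let $D_C\subset P$ be the open disk that it bounds, and let $\mu(C)$ be the area of $E\cap D_C$. For a nonnegative function $\varphi$ on loops, write
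\[
\int\varphi(C)\,dC=\sum_{i=1}^2\int_{\mathbb R}\ \sum_{\text{loops }C\subseteq f_i^{-1}(t)}\varphi(C)\,dt.
\]

\begin{lemma}\label{lem:scale}
For every positive even integer $\delta\le n^2/(64p)$,
\[
\int\min\Bigl(\delta,\frac{2\mu(C)}{\delta}\Bigr)\,dC\ \ge\ \frac{n^2}{32}.
\]
\end{lemma}

\begin{proof}
Since $p>3n$, we have $\delta<n/192$, so $M=\lfloor(n-\delta)/(2\delta)\rfloor$ is at least $n/(4\delta)$. For $\tau\in[0,\delta)$, slice both coordinates at the values $\tau+j\delta$, $0\le j\le2M$. These values lie in $[0,n]$, and they are regular for almost every $\tau$. Fix such a $\tau$. Let $\mathcal C_\tau$ be the set of loops at these values, and let $e_\tau$ be the number of points of $\partial P$ at these values, both taken over the two coordinates.

Consider a piece containing a sample. If its closure meets $\partial P$, then the piece contains one of the arcs into which the slicing in its direction cuts $\partial P$. There are at most $e_\tau+2$ such pieces. Otherwise, its outer boundary is a loop of $\mathcal C_\tau$ that encloses a sample. Different pieces in one direction have different outer boundaries. So Lemma~\ref{lem:pieces} gives
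\[
M^2\le\#\{C\in\mathcal C_\tau: D_C\text{ contains a sample}\}+e_\tau+2.
\]

Because $\delta$ is even, each square $V_i\cap H_j$ is exactly half white and half black. Choose each sample uniformly from the visible points of the required color over its square. These sets of points are disjoint and each has area $\delta^2/2$. Thus $D_C$ contains a sample with probability at most $\min(1,2\mu(C)/\delta^2)$.

Take expectations, and then average over $\tau$. The average of $e_\tau$ is at most $\delta^{-1}\int_{\partial P}(|df_1|+|df_2|)\le\sqrt2\,p/\delta$. Also $\sqrt2\,p/\delta+2\le2p/\delta\le n^2/(32\delta^2)$. We obtain
\[
\frac{n^2}{16\delta^2}\le\frac1\delta\int\min\Bigl(1,\frac{2\mu(C)}{\delta^2}\Bigr)\,dC+\frac{n^2}{32\delta^2},
\]
which rearranges to the claim.
\end{proof}

\subsection{Bounding the Area}

The next lemma limits the supply of loops in a sheet of given area. Its proof combines the isoperimetric inequality with Kolmogorov's classical argument for integrating a weak-type estimate.

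\begin{lemma}\label{lem:iso}
$\displaystyle\int\sqrt{\mu(C)}\,dC\le2n\sqrt{A/\pi}$.
\end{lemma}

\begin{proof}
We show that each coordinate $f_i$ contributes at most $n\sqrt{A/\pi}$. Write $|D|$ for the area of $D$. For a point $q$ on a loop $C$ of $f_i$, set $\rho(q)=\mu(C)/|D_C|$, and set $\rho=0$ elsewhere. The length of $C$ is at least $2\sqrt{\pi|D_C|}$, so
\[
\sqrt{\mu(C)}\le\frac1{2\sqrt\pi}\int_C\sqrt\rho\,ds.
\]
Since $|\nabla f_i|=1$ on every face, the coarea formula bounds the contribution of $f_i$ by $\frac1{2\sqrt\pi}\int_P\sqrt\rho$.

We claim that $|\{\rho>\lambda\}|\le n^2/\lambda$ for all $\lambda>0$. A loop has an annular neighborhood filled by loops, on which $\rho$ is continuous. So each loop with $\rho>\lambda$ lies inside a slightly larger loop with $\rho>\lambda$. Hence $\{\rho>\lambda\}$ is covered by the open disks $D_C$ with $|D_C|<\mu(C)/\lambda$. Any compact subset is covered by finitely many of them. Loops of $f_i$ are disjoint, so any two of these disks are nested or disjoint. The maximal disks in the finite cover therefore have total area at most $|E|/\lambda=n^2/\lambda$. This proves the claim.

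It follows that
\[
\int_P\sqrt\rho=\int_0^\infty|\{\rho>t^2\}|\,dt\le\int_0^\infty\min(A,n^2/t^2)\,dt=2n\sqrt A.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
If a simple polygon of area $A$ and perimeter $p$ has a flat folding that displays the $n\times n$ checkerboard, then
\[
\sqrt A\ \ge\ \frac n{205}\Bigl(\log\frac{n^2}p-7\Bigr).
\]
\end{lemma}

\begin{proof}
Let $J=\lfloor\log(n^2/(64p))\rfloor\ge\log(n^2/p)-7$. We may assume that $J\ge1$. For any $\mu\ge0$, splitting the following sum at $2^j=\sqrt{2\mu}$ into two geometric series gives
\[
\sum_{j=1}^J\min\Bigl(2^j,\frac{2\mu}{2^j}\Bigr)\le4\sqrt{2\mu}.
\]
Sum Lemma~\ref{lem:scale} over $\delta=2,4,\dots,2^J$, and apply Lemma~\ref{lem:iso}:
\[
\frac{Jn^2}{32}\le4\sqrt2\int\sqrt{\mu(C)}\,dC\le8\sqrt{2/\pi}\;n\sqrt A.
\]
The lemma follows because $256\sqrt{2/\pi}<205$.
\end{proof}

\section{Folding Checkerboards}\label{sec:proof}

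It remains to choose the parameters in Lemma~\ref{lem:upper} and to specialize Lemma~\ref{lem:lower} to rectangles.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For Part 1, let $k$ be the largest power of two with $2\le k<2n$ and $h(k)\le a$. It exists because $h(2)=34$. Let $m=\lceil n/k\rceil$. If $k\ge n$, then $m=1$, and Lemma~\ref{lem:upper} applies because $b\ge a\ge h(k)$. Otherwise $m\le2n/k$, and the maximality of $k$ gives $a<h(2k)<3h(k)$. Since $2\le k\le a$,
\[
a\,m^2h(k)\le12\,n^2(8\log k+9)^2\le12\cdot17^2\,n^2\log^2a\le ab.
\]
So $b\ge m^2h(k)$, and Lemma~\ref{lem:upper} applies again.

For Part 2, let $\kappa=\sqrt{ab}/n$, which is at least $1$. The perimeter is at most $4b$, so $n^2/p\ge a/(4\kappa^2)$. Lemma~\ref{lem:lower} gives
\[
\log a\le205\kappa+2\log\kappa+9\le216\kappa,
\]
as required.

The proof of Part 2 does not use $a\ge34$. A square that folds into the checkerboard has side $a\ge n$, so it satisfies $a\ge\frac1{216}n\log n$. Conversely, apply Lemma~\ref{lem:upper} with $m=1$ and with $k$ the power of two in $[n,2n)$. It gives a seamless folding from a square of side $h(k)\le16\,n\log n+34\,n$.
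\end{proof}

\section{Conclusion}

We have determined, up to constant factors, how much paper an $n\times n$ checkerboard requires, and shown that no $n\times n$ pattern requires more. The lower bound uses only the fact that every axis-parallel square of even side in the board is half white. It therefore holds unchanged for $n$ alternating stripes of unit width.

Our constants are far apart, and finding the leading constant remains open. When $n$ is a power of two, our square has side $8n\log n+9n$. This is smaller than $n^2/4$ from $n=512$ on, so it does not improve the $8\times8$ designs. Another direction is paper with holes. Lemma~\ref{lem:parity} relies on every closed curve bounding a region of the sheet, and it would be interesting to know how many holes are needed to remove the logarithmic factor.

\begin{thebibliography}{DDKL09}

\bibitem[ADD+21]{ADD21}
Z.~Abel, E.~D. Demaine, M.~L. Demaine, J.~S. Ku, J.~Lynch, J.~Itoh, and C.~Nara.
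Continuous flattening of all polyhedral manifolds using countably infinite creases.
arXiv:2105.10774, 2021.

\bibitem[BDDO09]{BDDO09}
N.~Benbernou, E.~D. Demaine, M.~L. Demaine, and A.~Ovadya.
A universal crease pattern for folding orthogonal shapes.
arXiv:0909.5388, 2009.

\bibitem[DDK11]{DDK11}
E.~D. Demaine, M.~L. Demaine, and J.~Ku.
Folding any orthogonal maze.
In \emph{Origami$^5$}, A K Peters/CRC Press, 2011.

\bibitem[DDKL09]{DDKL09}
E.~D. Demaine, M.~L. Demaine, G.~Konjevod, and R.~J. Lang.
Folding a better checkerboard.
In \emph{Proc.\ 20th International Symposium on Algorithms and Computation}, LNCS 5878, pages 1074--1083, 2009.

\bibitem[DDM00]{DDM00}
E.~D. Demaine, M.~L. Demaine, and J.~S.~B. Mitchell.
Folding flat silhouettes and wrapping polyhedral packages: New results in computational origami.
\emph{Computational Geometry}, 16(1):3--21, 2000.

\bibitem[Dur15]{Dur15}
D.~Dureisseix.
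An example of geometric origami design with benefit of graph enumeration algorithms.
arXiv:1510.07499, 2015.

\bibitem[Epp23]{Epp23}
D.~Eppstein.
A parameterized algorithm for flat folding.
arXiv:2306.11939, 2023.

\bibitem[Jus97]{Jus97}
J.~Justin.
Towards a mathematical theory of origami.
In \emph{Proc.\ 2nd International Meeting of Origami Science and Scientific Origami}, pages 15--29, 1997.

\bibitem[Lan03]{Lang03}
R.~J. Lang.
\emph{Origami Design Secrets: Mathematical Methods for an Ancient Art}.
A K Peters, 2003.

\end{thebibliography}

\end{document}
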